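\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sech}{sech}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Lorenz equations and the modular surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Lorenz equations themselves, and not only a geometric model, realize the geodesic flow on the modular surface.
Suppose that the Rayleigh number is large, and that each separatrix of the origin changes wings once and then converges to a wing centre. Then the equations have an invariant trefoil knot, and on its complement they are topologically equivalent to the modular geodesic flow with the cusp opened.
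Such parameters form a nonempty open set, which we locate asymptotically. The proof uses no computer assistance.
\end{abstract}
\maketitle

\section{Introduction}

This paper is motivated by a question of Bonatti and Pinsky \cite{BP} on the Lorenz equations
\begin{equation}\label{eq:Lorenz}
\dot X=\sigma(Y-X),\qquad \dot Y=\rho X-Y-XZ,\qquad \dot Z=XY-\beta Z.
\end{equation}
For $\rho>1$ there are three singular points: the origin, and the wing centres $p^\pm$, at which $\pm X>0$. The origin has two unstable separatrices, exchanged by the symmetry $(X,Y,Z)\mapsto(-X,-Y,Z)$.

Ghys \cite{Gh} identified the Lorenz knots with the periodic orbits of the modular geodesic flow, which lives on a trefoil complement. Pinsky \cite{P17} then found numerically an invariant trefoil for \eqref{eq:Lorenz}, and conjectured that on its complement the two flows agree, up to a modification at the cusp.

Let $\M_0$ be the modular surface. For $l>0$ let $\M_l$ be the complete surface obtained by opening its cusp into a funnel with core geodesic of length $l$. The main theorem of \cite{BP} establishes the equivalence for a flow built by hand: a geometric Lorenz model on $S^3$, whose wing centres are sinks, is a completion of the geodesic flow on the convex core of $\M_l$. Bonatti and Pinsky ask whether the equations admit such an equivalence as well. The obstacle they point out is that \eqref{eq:Lorenz} is not known to be Axiom A on the trefoil complement.

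Later work on the equations bounds their dynamics from below. Pinsky \cite{P23} proved that parameters with a heteroclinic trefoil exist, and that there the return map has the full two-shift as a factor and all Lorenz knots occur. Cholewa and Igra \cite{CI} obtained one dimensional factors at nearby parameters. Mrozek, Srzednicki and Wanner \cite{MSW} gave a computer assisted proof of a semiconjugacy to the two-shift at $(\sigma,\beta,\rho)=(10,\frac83,18)$. These results give neither hyperbolicity nor an equivalence, and they do not exclude further recurrent orbits. Tucker's theorem \cite{Tu} concerns the classical parameters, where the separatrices lie in a strange attractor.

We consider the parameters at which the separatrices behave as in the model of \cite{BP}.

\begin{definition}
A triple $(\sigma,\beta,\rho)$ is a \emph{trefoil parameter} if $X$ changes sign exactly once along the separatrix leaving the origin into $X>0$, and this separatrix converges to $p^-$.
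\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every compact set $\mathcal C\subset(0,\infty)^2$ there is $\rho_0$ such that the following holds at every trefoil parameter with $(\sigma,\beta)\in\mathcal C$ and $\rho>\rho_0$.
\begin{enumerate}
\item The Lorenz flow is Axiom A. Its non-wandering set consists of the saddle at the origin, the sinks $p^\pm$, and one hyperbolic basic set, which is a suspension of the fake horseshoe.
\item There are orbits $c_\pm$ from infinity to $p^\pm$ such that the union $K$ of $c_+$, $c_-$, the separatrices and the singular points closes up at infinity to a tame trefoil knot in $S^3$.
\item The Lorenz flow on $\R^3\setminus K$ is topologically equivalent to the geodesic flow on $T^1\M_l$, for every $l>0$.
\end{enumerate}
\end{theorem}

Our second theorem locates these parameters. Put
\[
\kappa=\frac{(3\sigma-2\beta-1)\sqrt{\sigma\rho}}{\beta(\beta+2)}.
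\]

\begin{theorem}\label{thm:window}
For every compact $\mathcal C\subset(0,\infty)^2$ and $\theta>0$ there is $\rho_0$ such that the following holds for $(\sigma,\beta)\in\mathcal C$ and $\rho>\rho_0$. If $1+\theta\le\kappa\le2-\theta$, then $(\sigma,\beta,\rho)$ is a trefoil parameter. If $\kappa\le1-\theta$ or $\kappa\ge2+\theta$, then it is not.
\end{theorem}

\begin{corollary}
For every $\beta>0$ and all large $\rho$ there is an open interval of values of $\sigma$ for which the Lorenz equations, on the complement of an invariant trefoil, are topologically equivalent to the geodesic flow on $\M_l$. For $\beta=\frac83$ one may take $\sigma=\frac{19}{9}+\frac{4}{\sqrt\rho}$.
\end{corollary}

In particular, at these parameters each primitive cyclic word in two letters is the itinerary of exactly one periodic orbit, and there are no other periodic orbits.

One would like the same statement for the cusped surface, and at the T-point $\sigma\approx10.17$, $\beta=\frac83$, $\rho\approx30.87$, where the wing centres are saddles. Taken literally, both statements are false. The following is elementary, and the case $l=0$ is already remarked on in \cite{P17}.

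\begin{proposition}\label{pro:no}
Suppose that the separatrices converge to the wing centres, and let $K$ be a union of orbits as in Theorem~\ref{thm:main}(2). The Lorenz flow on $\R^3\setminus K$ is not equivalent to the geodesic flow on $\M_0$. If $p^\pm$ are hyperbolic saddles, it is not equivalent to the geodesic flow on any $\M_l$.
\end{proposition}

We do not prove the conjecture of \cite{P17} at that T-point in its modified form, which allows for a change at the cusp. Our $\rho_0$ is not explicit, and moderate parameters such as $(10,\frac83,20)$ remain open.

The proof builds on several known ideas. The integrable limit $\rho\to\infty$ is treated in \cite{Ro,Sp}. The line $3\sigma=2\beta+1$ is the threshold for homoclinic orbits \cite{Le,Ch1}, and Chen \cite{Ch2} also obtained chaotic trajectories analytically. (A third part of his work, on hyperbolic sets, was announced as a preprint; we have not seen it.) The birth of a horseshoe from a homoclinic butterfly goes back to \cite{ABS,KY}. The cross section for the geodesic flow is that of \cite{Gh,BP}, and extending an equivalence across discs of wandering orbits is the idea behind the models of B\'eguin and Bonatti \cite{BB}. What we add is control of \emph{all} orbits of \eqref{eq:Lorenz}, uniformly over the trefoil parameters.

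Section~\ref{sec:eq} contains the estimates. In Section~\ref{sec:horse} we prove Theorem~\ref{thm:window} and find the horseshoe, and in Section~\ref{sec:mod} we construct the equivalence.

\section{The equations at large Rayleigh number}\label{sec:eq}

We use two standard facts \cite{Sp}. First, the flow is complete, and there is an ellipsoid $\mathcal E$ such that every orbit either is bounded and lies inside $\mathcal E$, or comes from infinity, crosses $\mathcal E$ once, transversally, and then stays inside. Second, $p^\pm$ are hyperbolic sinks when $\sigma\le\beta+1$.

We take $\mathcal C$ to be a rectangle. The letters $c,C$ denote positive constants independent of the parameters, and all $O$ and $o$ terms are uniform as $\rho\to\infty$. Set
\[
m=\frac{\beta+2}3,\qquad \eta=\sigma-\frac{2\beta+1}{3},\qquad \gamma=m+2\eta,\qquad \e^{-2}=\sigma(\rho-1)+m(m+\eta),
\]
so that $\eta=(1+o(1))\kappa\beta m\e$. In the time $t/\e$ and the variables
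\[
x=\frac{\e X}{\sqrt2},\qquad y=\frac{\e^2}{\sqrt2}\big(\sigma(Y-X)+(m+\eta)X\big),\qquad u=\e^2\Big(\sigma Z-\frac{X^2}2\Big),
\]
the equations become
\begin{equation}\label{eq:sys}
\dot x=y-\e(m+\eta)x,\qquad \dot y=(1-u)x-x^3-\e my,\qquad \dot u=\e(\gamma x^2-\beta u).
\end{equation}
With $\lambda=\e(2m+\eta)$ and $\mu=\e^2m(m+\eta)$ this gives
\begin{equation}\label{eq:second}
\ddot x+\lambda\dot x=(1-\mu-u-x^2)x.
\end{equation}
The function $G=\frac12y^2-\frac12(1-u)x^2+\frac14x^4$ satisfies
\begin{equation}\label{eq:G}
\dot G=\e\big(-2mG+(\eta-bu)x^2\big),\qquad b=\eta+\beta/2.
\end{equation}
For $\e=0$ both $G$ and $u$ are constant along orbits. The set $\{G=u=0\}$ is then a figure eight, formed by the homoclinic loops $\pm x_0(t)$, where $x_0=\sqrt2\sech t$.

\subsection{Following the figure eight}

\begin{lemma}\label{lem:coord}
Near the origin there are coordinates $(\xi,\zeta,v)$, of class $C^{10}$ jointly in the point and in $(\e,\sigma,\beta)$ for small $\e\ge0$, in which the symmetry is $(\xi,\zeta,v)\mapsto(-\xi,-\zeta,v)$ and
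\[
\dot\xi=A\xi,\qquad \dot\zeta=(\e D-A)\zeta,\qquad \dot v=\e(Bh-\beta v),\qquad h:=\xi\zeta,
\]
for some $C^2$ functions $A,B,D$. For $\e=0$ we have $G=-h$, $v=u$ and $A(0)=1$. Moreover $u=v$ on the axis $\xi=\zeta=0$, and $x=a_1\xi+a_2\zeta$, $y=a_3\xi-a_4\zeta$ with positive functions $a_i$.
\end{lemma}

\begin{proof}
This is Fenichel's normal form \cite{Fe}, \cite[Chapter 3]{Jo}. The $u$-axis is invariant, and for $\e=0$ it is a line of singular points, normally hyperbolic near the origin. By Fenichel's theorems a short segment of it has local stable and unstable manifolds, each invariantly fibred over the segment, and these have any prescribed finite smoothness in the point and the parameters. They are symmetric if they are constructed with a symmetric cutoff.

Choose odd functions $\xi,\zeta$ vanishing on the stable and the unstable manifold respectively, with linear parts $(x\pm y)/\sqrt2$ at the origin for $\e=0$. Choose an even function $v=u+O(\e)$ which on both manifolds equals the height of the base point of the fibre. Then $\dot v+\e\beta v$ vanishes when $\xi$, $\zeta$ or $\e$ does, so it is divisible by $\e h$. For $\e=0$ the function $G$ vanishes on both manifolds, so after multiplying $\zeta$ by a positive even function we have $G=-h$. Thus $h$ is conserved for $\e=0$, which gives the form of $\dot\zeta$. The last assertion holds because $x$ and $y$ vanish on the axis.
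\end{proof}

Fix a small box $|\xi|,|\zeta|,|v|\le d$, in which $|A-1|<\frac1{100}$ and $|u-v|\le m\e/2$. Consider the sections
\[
\Sigma_\pm=\{\zeta=\pm d\},\qquad \Sigma^{\rm out}_\pm=\{\xi=\pm d\},
\]
with the symmetric coordinates $(h,v)$, restricted to a small neighbourhood of $(0,0)$.

An orbit entering the box through $\Sigma_i$ with $h=0$ converges to the origin. If $h>0$ it leaves through $\Sigma_i^{\rm out}$ and $x$ keeps its sign. If $h<0$ it leaves through $\Sigma_{-i}^{\rm out}$ and $x$ changes sign exactly once, since $\dot x$ has the sign of $\xi$ whenever $x=0$.

Following the loops, along which $x\neq0$, defines a map $\Theta:\Sigma^{\rm out}_j\to\Sigma_j$. It is the identity for $\e=0$, so $\Theta(h_1,v_1)=(h',v')$ with
\begin{equation}\label{eq:Theta}
h'=h_1+\e\Psi(h_1,v_1),\qquad v'=v_1+\e\Phi(h_1,v_1),
\end{equation}
where $\Psi,\Phi$ are $C^2$ in the point and the parameters. The separatrices pass through $(h_1,v_1)=(0,0)$.

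\begin{lemma}\label{lem:loop}
As $(v,\e)\to0$,
\[
\Phi(0,v)=4\gamma+o(1),\qquad \Psi(0,v)=2\beta v+4\beta m\e-4\eta+o(|v|+\e+|\eta|).
\]
Hence $\partial_v\Psi\to2\beta$ as $(h_1,v_1,\e,\eta)\to0$. Furthermore, on $\Sigma_\pm$,
\begin{equation}\label{eq:Gh}
G=-(1+O(\e))h+O\big(\e(|v|+\e+|\eta|)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $S=10\log(1/\e)$ and form a broken orbit as follows. Follow $(0,v)\in\Sigma_+^{\rm out}$ backwards for time $S$, inside $\{\zeta=0\}$, and forwards to $(h',v')\in\Sigma_+$. Then jump to $(0,v')$ and continue for time $S$ inside $\{\xi=0\}$.

At the jump $G$ increases by $(1+O(\e))h'$, and $u$ changes by $O(\e^2)$. At both ends $x,y=O(\e^5)$, so that $G=O(\e^{10})$ and $u$ is within $O(\e^5)$ of the third coordinate. With a suitable time origin, $|x(t)|\le Ce^{-|t|/2}$ and $x(t)\to x_0(t)$ as $(v,\e)\to 0$.

On the two tails the third coordinate is proportional to $e^{-\e\beta t}$. Integrating $\frac{d}{dt}(e^{\e\beta t}u)=\e\gamma e^{\e\beta t}x^2$ and using $\int x_0^2=4$, we get $v'=(1+O(\e))v+(4\gamma+o(1))\e$. Since $\e S\to0$, we also get
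\[
u(t)=v+\e\gamma\int_{-\infty}^tx_0^2+o(|v|+\e).
\]
Integrating \eqref{eq:G} along the broken orbit gives
\[
(1+o(1))h'=-\e\int e^{2m\e t}(\eta-bu)x^2\,dt+O(\e^{10}).
\]
The formula for $\Psi$ follows, because $\int x_0^2(t)\int_{-\infty}^tx_0^2=8$, and $\eta u$ and $\eta\e$ are $o(|\eta|)$. Letting $\e\to0$ with $\eta=0$ gives $\partial_v\Psi(0,0)=2\beta$ at these parameters, and $\partial_v\Psi$ is continuous.

Finally, integrating \eqref{eq:G} along the forward orbit of $(0,v)\in\Sigma_\pm$ gives \eqref{eq:Gh} for $h=0$, and $\partial_hG=-1+O(\e)$.
\end{proof}

We next describe the passage through the box. The symbol $\delta$ denotes the derivative along a tangent vector $(\delta h,\delta v)$.

\begin{lemma}\label{lem:pass}
Let $(h,v)\in\Sigma_\pm$ with $h\ne0$ small, and put $L=\log(1/|h|)$ and $\ell=\delta h/h$. The orbit leaves the box after a time $T\in[L/2,2L]$, at the point
\[
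h_1=he^{\chi},\qquad v_1=ve^{-\e\beta T}+\e Q,
\]
where $|\chi|\le C\e L$, $|Q|\le|h|^{3/4}$, and
\[
|\delta T+\ell|\le\tfrac12|\ell|+CL|\delta v|,\quad |\delta\chi|\le C\e(|\ell|+L|\delta v|),\quad |\delta Q|\le|h|^{3/4}(|\ell|+|\delta v|).
\]
\end{lemma}

\begin{proof}
The bound on $T$ follows from $\dot\xi=A\xi$. We have $\chi=\e\int_0^TD\,dt$, so $|h(t)|\le|h|^{0.9}$. Also $Q=\int_0^Te^{-\e\beta(T-t)}Bh(t)\,dt$. This gives the bounds on $\chi$ and $Q$.

Let $\alpha_1(t),\alpha_2(t),\alpha_3(t)$ be the variations of $\log|\xi(t)|$, $\log|h(t)|$ and $v(t)$ at fixed $t$. Their initial values are $\ell,\ell,\delta v$. The function $\omega=|\xi|+|\zeta|$ has $\int_0^T\omega\le3d$, and the variational equations give
\begin{align*}
|\dot\alpha_1|+\e^{-1}|\dot\alpha_2|&\le C\big(\omega(|\alpha_1|+|\alpha_2|)+|\alpha_3|\big),\\
|\dot\alpha_3+\e\beta\alpha_3|&\le C\e|h|^{0.9}(|\alpha_1|+|\alpha_2|+|\alpha_3|),
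\end{align*}
with $C$ independent of $d$. Thus $M=\max(|\alpha_1|+|\alpha_2|)$ and $N=\max|\alpha_3|$ satisfy
\[
M\le2|\ell|+CdM+CLN,\qquad N\le|\delta v|+CL|h|^{0.9}(M+N).
\]
For small $d$, and then small $h$, this yields $M\le3|\ell|+CL|\delta v|$ and $N\le2|\delta v|+|h|^{0.8}|\ell|$. Integrating once more,
\begin{gather*}
|\alpha_1(T)-\ell|+\e^{-1}|\alpha_2(T)-\ell|\le CdM+CLN,\\
|\alpha_3(T)-e^{-\e\beta T}\delta v|\le C\e L|h|^{0.9}(M+N).
\end{gather*}
The three estimates now follow from $\delta T=-\alpha_1(T)/A$, $\delta\chi=\alpha_2(T)-\ell+\e D\,\delta T$, and
$\e\,\delta Q=\alpha_3(T)-e^{-\e\beta T}\delta v+\e(Bh_1-\e\beta Q)\delta T$.
\end{proof}

We write $F(h,v)=\Theta(h_1,v_1)=(h',v')$ for the resulting return map of $\Sigma_-\cup\Sigma_+$.

\subsection{The basins of the wing centres}\label{sec:basins}

In this subsection we assume $0<\eta\le3\beta m\e$. Then $p^\pm$ are sinks and $u_*:=\eta/b=O(\e)$.

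Fix an integer $n\ge\max(2,2m/\beta)$ and constants $\theta_0,\alpha>0$ with $n\theta_0\gamma\le b$ and $3\gamma\alpha<\beta(1-\alpha)$. Define
\[
W_0=G+\frac b{2\gamma}(u_*-u)_+^2,\qquad W=W_0+\theta_0(u-u_*)_+^n.
\]
By \eqref{eq:sys} and \eqref{eq:G},
\begin{equation}\label{eq:W}
\dot W_0\le\e(-2mW_0+C\e^2)\ \text{ if }u\ge0,\qquad \dot W\le\e(-2mW+C\e^2)\ \text{ if }0\le u\le1.
\end{equation}
Indeed, for $u<u_*$ the terms in $x^2$ cancel. For $u\ge u_*$ we have $\dot G=-\e(2mG+b(u-u_*)x^2)$, while for $u\le1$ the last term of $W$ has derivative at most $\e(b(u-u_*)x^2-2m\theta_0(u-u_*)^n)$.

\begin{lemma}\label{lem:B}
For a large constant $C_0$, the compact set $\B=\{0\le u\le1-\alpha,\ W\le C_0\e^2\}$ is forward invariant and contains every bounded orbit.
\end{lemma}

\begin{proof}
If $G\le C_0\e^2$ and $u\ge1-\alpha$, then $x^2\le3\alpha$, and so $\dot u\le-c\e$. Also $\dot u\ge0$ on $\{u=0\}$. Together with \eqref{eq:W} this gives invariance. On a bounded orbit $u(t)=\e\gamma\int_{-\infty}^te^{-\e\beta(t-s)}x^2ds\ge0$. Integrating from $-\infty$ we then obtain, in turn, $G\le W_0\le C_0\e^2$, $u\le1-\alpha$, and $W\le C_0\e^2$.
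\end{proof}

\begin{proposition}\label{pro:trap}
For a large constant $C_1$, the forward orbit of any point of
\[
\T=\B\cap\{G\le-C_1\e^2\}
\]
stays in $\{G\le-C_1\e^2/2\}$, where $x\neq0$, and converges to $p^+$ or $p^-$.
\end{proposition}

\begin{proof}
We may assume $x>0$.

\smallskip\noindent\underline{Reaching a fixed compact set.}
Suppose $G(0)\le-a$ with $C_1\e^2\le a\le a_1$, where $a_1$ is a small constant. Define $S$ by $e^{-2m\e S}=\frac34$. By \eqref{eq:W}, $G\le-a/2$ on $[0,S]$. On this interval, therefore, $a\le x^2\le2$ and $|\dot x|\le2x$.

While $x^2\le\alpha/2$, equation \eqref{eq:second} shows that $\tilde x=e^{\lambda t/2}x$ satisfies $\ddot{\tilde x}\ge\frac\alpha2\tilde x$. By comparison with a hyperbolic cosine, this cannot last longer than $CL_0$, where $L_0=\log(1/a)=o(S)$. Hence $\int x^2\ge c$ over each subinterval of length $CL_0+2$. It follows that $u\ge c/L_0\ge2u_*$ on $[S/2,S]$. Then \eqref{eq:G} gives $G(S)\le-c/L_0^2\le-2a$, provided $a_1$ is small.

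Repeating this step, we see that $G\le-C_1\e^2/2$ at all positive times, and that eventually $G\le-a_1/2$ forever.

\smallskip\noindent\underline{Convergence.}
Take an invariant probability measure on the $\omega$-limit set. Write $\av{\cdot}$ for its averages and $\|\cdot\|$ for its $L^2$ norm; time derivatives have average zero. Put
\[
w=\dot x/x,\qquad q=x^2/2,\qquad g=\sqrt{q(\dot w+q)},\qquad r=q/g.
\]
By \eqref{eq:second}, $\dot w=1-\mu-u-2q-w^2-\lambda w$, so $g^2=-G+O(\e)$. Thus $q,g,r$ lie between positive constants on the $\omega$-limit set. Differentiation gives
\[
\dot q=2qw,\qquad \ddot w=-\dot u-4qw-(2w+\lambda)\dot w,\qquad 2g\dot g=-q(\dot u+\lambda\dot w).
\]
Averaging the last equation gives $\av{q\dot u}=2\lambda\av{qw^2}$. Since $\dot u=\e(2\gamma q-\beta u)$, we have $\|\dot u\|^2=2\gamma\e\av{q\dot u}$. Hence $\|\dot u\|\le C\e\|w\|$. Next,
\[
\|\dot w\|^2=-\av{w\ddot w}=\av{w\dot u}+4\av{qw^2},
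\]
so $c\|w\|\le\|\dot w\|\le C\|w\|$. Therefore $\|\dot g\|\le C\e\|w\|$, and $\psi=2\gamma-\beta u/g$ satisfies $\|\dot\psi\|\le C\e\|w\|$.

From $\dot w=g(r^{-1}-r)$ and $\dot u=\e g(2\gamma(r-1)+\psi)$ we obtain the identity
\[
(r-1)(\dot u+\lambda\dot w)=-\e g\frac{(r-1)^2}{r}\Big(m-\eta(3r+1)+\frac{\beta u}{2g}\Big)-\frac\e2\psi\dot w.
\]
The left side is the derivative of $-2g-u-\lambda w$, so its average vanishes. The bracket is at least $m/2$. Hence
\[
c\|w\|^2\le-\av{\psi\dot w}=\av{\dot\psi w}\le C\e\|w\|^2.
\]
For small $\e$ this forces $w=\dot w=\dot u=0$ on the support of the measure. So the $\omega$-limit set contains the sink $p^+$, and the orbit converges to it.
\end{proof}

By \eqref{eq:Gh} we may choose $C_0$ and $C_1$ so that the part $\{|h|\le\e^2,\ 3m\e\le v\le7m\e\}$ of $\Sigma_\pm$ lies in $\B\cap\{G>-C_1\e^2/2\}$.

On $\B\setminus\T$ we have $|G|\le C\e^2$ and $0\le u\le C\e^{2/n}$, so this set lies within $o(1)$ of the figure eight. By \eqref{eq:Gh} there is a constant $C_2\ge10\beta$ such that each point of $\Sigma_\pm\cap(\B\setminus\T)$ with $v\ge3m\e$ belongs to
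\[
\S=\{(h,v)\in\Sigma_-\cup\Sigma_+:\ 3m\e\le v\le\e^{1/n},\ |h|\le C_2\e v\}.
\]
A point of $\B$ arriving along a loop does have $v\ge3m\e$. Indeed $u\ge0$ gives $v_1\ge-m\e/2$, and $v'=v_1+(4m+o(1))\e$. In particular $F$ maps $\S\cap\B\setminus\{h=0\}$ into $(\S\cap\B)\cup\T$.

\begin{lemma}\label{lem:past}
A bounded orbit that is neither a singular point nor a separatrix contains points $z_k\in\S$, $k\le0$, with $z_k=F(z_{k-1})$.
\end{lemma}

\begin{proof}
The orbit avoids $\T$ at all sufficiently negative times. Otherwise its $\alpha$-limit set would meet $\T$ and thus contain a sink, and the orbit would be that sink. So in the distant past it follows the figure eight. It cannot remain in the box for all negative times, since this forces $\zeta=0$ and then $v=0$. Hence it goes around the loops infinitely often.
\end{proof}

\section{The fake horseshoe}\label{sec:horse}

\subsection{The trefoil parameters}

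We keep the assumption $0<\eta\le3\beta m\e$ for the moment. By Lemma~\ref{lem:loop}, for $v=o(1)$,
\begin{equation}\label{eq:vstar}
\Psi(0,v)=(2\beta+o(1))(v-v_*),\qquad v_*=\tau m\e,\qquad \tau=2(\kappa-1)+o(1).
\end{equation}
For $(h,v)\in\S$ with $h\ne0$ we have $e^{-\e\beta T}\ge|h|^{2\e\beta}$, $v\ge3m\e$ and $|h|\le Cv^2$. So in Lemma~\ref{lem:pass} the term $\e Q$ is $o(ve^{-\e\beta T})$. Moreover $|h_1-h|+\e|h_1|\le C\e L|h|^{1-C\e}$, which is $o(\e ve^{-\e\beta T})$. Together with \eqref{eq:Theta} this gives
\begin{equation}\label{eq:F}
\begin{gathered}
v_1=(1+o(1))ve^{-\e\beta T}>0,\qquad v'=v_1+(4m+o(1))\e,\\
h'=h+2\beta\e(v_1-v_*)+o\big(\e(v_1+|v_*|)\big).
\end{gathered}
\end{equation}
When $0<\tau\le2.1$ we put
\[
h_*=(\e v_*)^5,\qquad v^*=v_*+\e\Phi(0,v_*),\qquad R_\pm=\{|h|\le h_*,\ |v-v^*|\le\e^2\}\subset\Sigma_\pm,
\]
and $R=R_-\cup R_+$. Then $h_*\le C\e^{10}$ and $R\subset\S\cap\B$. The forward orbit of a point of $\T$ never meets $R$.

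We say that a point \emph{escapes} if its forward orbit avoids $\{x=0\}$ and converges to a sink.

\begin{lemma}\label{lem:large}
Let $0<\tau\le2.1$, and let $z=(h,v)\in\S$ with $|h|\ge h_*$. Then
\[
v_1\ge(1-o(1))\min(1,\tau)v,\qquad h'\ge h+c\e v_*.
\]
In particular $h'>h_*$ if $|h|=h_*$. If $z\in\B$ and $h\ge h_*$, then $z$ escapes and never returns to $R$.
\end{lemma}

\begin{proof}
We have $e^{-\e\beta T}\ge h_*^{2\e\beta}=(m\e^2\tau)^{10\e\beta}\ge(1-o(1))\min(1,\tau)$. As $v\ge3m\e$, it follows that $v_1\ge1.4v_*$, and \eqref{eq:F} gives the bound on $h'$. If $h\ge h_*$, each return in $\S$ increases $h$ by a fixed amount, so the orbit reaches $\T$ without changing sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
We follow the separatrix leaving into $x>0$.

\smallskip\noindent\underline{For $\eta\le0$:}
Suppose $\gamma\ge0$. Then $u\ge0$ on the separatrix, and the forcing term $(\eta(1-u)-\frac\beta2u)x^2$ in \eqref{eq:G} is negative as long as $u<1$ and $x\ne0$. Since $G<0$ implies both of these conditions, $G<0$ at all times. Suppose instead that $\gamma<0$. The function
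\[
\tfrac12\dot x^2-\tfrac12(1-\mu-u)x^2+\tfrac14x^4-\tfrac{\beta}{4\gamma}u^2
\]
has derivative $-\lambda\dot x^2+\dot u^2/(2\gamma\e)$, so it is negative on the separatrix, whereas it is nonnegative on $\{x=0\}$. In both cases $x$ never vanishes.

\smallskip\noindent\underline{For $0<\eta\le3\beta m\e$ and $v_*\le0$:}
This includes $0<\kappa\le1-\theta$. If $v_*=0$ the separatrix is homoclinic. If $v_*<0$ its first return has $h>0$, and by \eqref{eq:F} so do all its returns until it enters $\T$. Again $x$ never vanishes.

\smallskip\noindent\underline{For $\kappa\ge1+\theta$:}
Here we put no upper bound on $\eta/\e$. By Lemma~\ref{lem:loop} the first return is
\[
h=4\e(\beta m\e-\eta)+o(\e\eta)\le-c\e^2,\qquad v=(4\gamma+o(1))\e.
\]
Hence $x$ changes sign, and $L=O(\log(1/\e))$. Lemma~\ref{lem:pass} gives $h_1=(1+o(1))h$ and $v_1=v+o(\e)$. So the second return has
\[
h'=8\e(2\beta m\e-\eta)+o(\e\eta).
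\]
If $\kappa\ge2+\theta$, then $h'<0$ and $x$ changes sign a second time. If $\kappa\le2-\theta$, then $h'\ge c\e^2>h_*$. By Lemma~\ref{lem:large} the separatrix then converges to $p^-$ with no further change of sign.
\end{proof}

From now on we fix a trefoil parameter with $\rho$ large. The proof above shows that $0<\eta\le3\beta m\e$ and $0<\tau\le2.1$. The first return of each separatrix has $h=\e\Psi(0,0)<-h_*$, and its second return escapes.

\subsection{Hyperbolicity and the bounded orbits}

\begin{lemma}\label{lem:cone}
Let $(h,v)\in\S$ with $0<|h|\le h_*$.
\begin{enumerate}
\item If $\delta h\neq0$ and $|\delta v|\le\e^{-2}|\delta h|$, then $\delta h'$ has the sign of $\delta h/h$, and
\[
|\delta v'|\le\e^{-3/2}|\delta h'|,\qquad |\delta h'|\ge|h|^{-1/2}|\delta h|.
\]
\item If $|\delta h'|\le\e^2|\delta v'|$, then $|\delta h|\le\e^2|\delta v|$ and $|\delta v'|\le C|h|^{1/2}|\delta v|$.
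\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\e\ge c|h|^{1/10}$. In case (1) we have $|\delta v|\le C|h|^{4/5}|\ell|$. So Lemma~\ref{lem:pass} gives $\delta T=-\vartheta\ell$ with $\frac13\le\vartheta\le2$, and
\[
\delta v_1=\e\beta\vartheta ve^{-\e\beta T}\ell+O(|h|^{3/4}|\ell|),\qquad \delta h_1=O(|h|^{3/4}|\ell|).
\]
The coefficient of $\ell$ in the main term is at least $c\e^2|h|^{2\e\beta}\ge|h|^{1/4}$. By \eqref{eq:Theta}, $\delta h'=(2\beta+o(1))\e\,\delta v_1$ and $\delta v'=(1+o(1))\delta v_1$. This proves (1), and with it the first assertion of (2).

The flow contracts volume and the sections are uniformly transverse to it, so $0<\det DF\le C$. The images of $(1,0)$ and $(\delta h,\delta v)$ therefore span an area at most $C|\delta v|$. By (1), this area is at least $\frac12|h|^{-1/2}|\delta v'|$.
\end{proof}

The next lemma shows that the separatrices control all the orbits that change sides after a slow passage. It is what allows us to reach the ends of the window in Theorem~\ref{thm:window}.

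\begin{lemma}\label{lem:exit}
Let $z=(h,v)\in\S\cap\B$ with $0<|h|\le h_*$. If $|h'|\le h_*$, then $F(z)\in R$ and $|v'-v^*|<\e^2$. If $h'\le-h_*$, then $F^2(z)$ escapes.
\end{lemma}

\begin{proof}
We have $|h_1|\le|h|^{0.9}$ and $v_1\ge c\e|h|^{0.1}$, so $|h_1|\le\e^5v_1$. If $|h'|\le h_*$, then \eqref{eq:Theta} and \eqref{eq:vstar} give $|v_1-v_*|\le C\e^8$, and the first claim follows.

Suppose $h'\le-h_*$. Then $v_1\le(1+o(1))v_*$ and $F(z)\in\S$. Let $(h_1',v_1')$ be the point at which $F(z)$ leaves the box, and let $F^2(z)=(h'',v'')$. By \eqref{eq:F} and Lemma~\ref{lem:large},
\begin{gather*}
h''=2\beta\e(v_1+v_1'-2v_*)+o\big(\e(v_1'+v_*)\big),\\
v_1'\ge(1-o(1))\min(1,\tau)(v_1+4m\e).
\end{gather*}
If $\tau\le1.9$, or if $v_1\ge m\e/2$, then $v_1+v_1'\ge2.05v_*$. Thus $h''>h_*$ and $F^2(z)$ escapes.

There remains the case $\tau>1.9$ and $v_1<m\e/2$. Join $(0,0)$ to $(h_1,v_1)$ by a segment in the outgoing section, and differentiate along it, with $\delta v_1=1$ and $|\delta h_1|\le\e^5$. On this segment
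\[
-C\e^2\le h'\le-c\e^2,\qquad \delta h'=(2\beta+o(1))\e,\qquad \delta v'=1+o(1).
\]
In the next passage, Lemma~\ref{lem:pass} therefore gives $\delta T=O(1/\e)$, $\delta\chi=O(1)$ and $\delta Q=o(1)$. Hence $\delta h_1'=(2\beta+o(1))\e$ and $\delta v_1'=1+o(1)$, and finally
\[
\delta h''=(4\beta+o(1))\e,\qquad \delta v''=1+o(1).
\]
Write $(\tilde h,\tilde v)\succeq(h,v)$ if $\tilde h-h\ge\e^2|\tilde v-v|$. We have shown that $F^2(z)\succeq z_2$, where $z_k$ is the $k$-th return of the corresponding separatrix.

By Lemma~\ref{lem:cone}, $F$ preserves $\succeq$ on the convex set $\S\cap\Sigma_\pm\cap\{0<h\le h_*\}$. Since $z_2$ escapes, the returns $z_k$, $k\ge2$, have $h>0$. So $F^k(z)\succeq z_k$, and $F^k(z)$ has $h>0$, up to and including the first $k\ge2$ for which $F^k(z)$ has $h>h_*$. Such a $k$ exists, since otherwise the separatrix would return to $R$ forever. Lemma~\ref{lem:large} completes the proof.
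\end{proof}

\begin{proposition}\label{pro:past}
In Lemma~\ref{lem:past}, $z_k\in R$ for all sufficiently negative $k$.
\end{proposition}

\begin{proof}
Write $z_k=(h_k,v_k)$. By Lemma~\ref{lem:large}, $|h_k|\le h_*$ for infinitely many $k$, as otherwise $h_k\to-\infty$. For such a $k$, either $z_{k+1}\in R$, or $h_{k+1}>h_*$, or $h_{k+1}<-h_*$. The second alternative occurs at most once, because $h$ increases afterwards. The third occurs at most once, because by Lemma~\ref{lem:exit} all later returns have $h>0$. So for sufficiently negative $k$ the first alternative always holds.
\end{proof}

\subsection{The return map}

Let $I,J$ be compact intervals, and let $I_-<I_+$ and $J_-<J_+$ be disjoint closed intervals in their interiors. Let $f_j:I_j\to I$ and $g_j:J\to J_j$, for $j=\pm$, be increasing homeomorphisms such that $f_j^{-1}$ and $g_j$ are contractions. The \emph{fake horseshoe} is the map
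\[
F'(s,r)=(f_j(s),g_j(r)),\qquad s\in I_j.
\]
We consider it on the union $R'$ of the two rectangles $R'_i=I\times J_i$. It takes the strip $V'_{ij}=I_j\times J_i$ onto $H'_{ij}=I\times g_j(J_i)\subset R_j'$.

Similarly, let $V_{ij}=R_i\cap F^{-1}(R_j)$ and $H_{ij}=F(V_{ij})$.

\begin{proposition}\label{pro:conj}
For any fake horseshoe there is a homeomorphism $\phi:R\to R'$ with $\phi(V_{ij})=V'_{ij}$ and $\phi\circ F=F'\circ\phi$ on each $V_{ij}$. The maximal invariant set of $F$ in $R$ is hyperbolic.
\end{proposition}

\begin{proof}
On $R_i$ use $ih$ as the horizontal coordinate and $-iv$ as the vertical one. A \emph{horizontal curve} is an $\e^{-3/2}$-Lipschitz graph over the full width of $R_i$, and a \emph{vertical curve} is an $\e^2$-Lipschitz graph over its full height. A horizontal and a vertical curve meet exactly once.

Cut a horizontal curve at $h=0$. By Lemma~\ref{lem:cone}, $h'$ increases strictly with $|h|$ on each half. It tends to $\e\Psi(0,0)<-h_*$ as $h\to0$, and exceeds $h_*$ at $|h|=h_*$. So, by Lemma~\ref{lem:exit}, the half on which $ih$ has sign $j$ contains one arc that is mapped onto a horizontal curve of $R_j$, disjoint from the top and bottom of $R_j$. Likewise, by Lemma~\ref{lem:cone}, the preimage in $R_i$ of a vertical curve of $R_j$ is a vertical curve.

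Thus $V_{i-}$ and $V_{i+}$ are disjoint vertical strips, in this order, and the $H_{ij}$ are disjoint horizontal strips. With Lemma~\ref{lem:cone} these are the Conley--Moser conditions \cite[Chapter III]{Mo}. They give hyperbolicity, and they imply that the nested strips obtained by iteration shrink to curves.

We check the orientations and the order of the strips. By Lemma~\ref{lem:cone}(1), $F$ preserves the horizontal direction. It preserves orientation, hence also the vertical direction. On a vertical line of $R_j$, the first coordinate $h_1$ of $\Theta^{-1}$ decreases as $v$ increases, because $\partial_v\Psi>0$. The strip $H_{jj}$ has $h_1>0$ and the other strip has $h_1<0$. Hence $H_{-j}$ lies below $H_{+j}$, for both values of $j$, as it does for $F'$.

Now fill each of the three gaps left by the strips $V_{ij}$ in $R_i$ with vertical curves, by linear interpolation between its sides. Label these curves increasingly by the points of the corresponding gap of $I$. Inductively, give the label $s\in I_j$ to the preimage in $V_{ij}$ of the curve of $R_j$ labelled $f_j(s)$. Each remaining $s$ determines a nested sequence of strips, and so a vertical curve. We obtain a continuous increasing family of vertical curves, indexed by $I$ and filling $R_i$.

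Using images instead of preimages, we fill $R_i$ in the same way with horizontal curves indexed by $J_i$. Let $\phi$ send the intersection of the curves labelled $s$ and $r$ to $(s,r)$.
\end{proof}

We use $(s,r)$ as coordinates on $R$. Let $s_j$ be the fixed point of $f_j$.

A point of $R_+$ escapes if and only if $s>s_+$. Indeed, if $s>s_+$, its iterates reach the gap to the right of $V_{++}$, where $h>0$ and $h'>h_*$. If $s=s_+$, they stay in $V_{++}$. If $s<s_+$, they reach the region to the left of $V_{++}$, where $h\le0$ or $h'<0$. Symmetrically, a point of $R_-$ escapes if and only if $s<s_-$.

Near the upper end of the window an orbit may leave $R$ and come back to it. We exclude this by narrowing $R$.

\begin{lemma}\label{lem:trim}
Let $I^\circ$ be a sufficiently small closed interval neighbourhood of $[s_-,s_+]$, and let $R^\circ=R\cap\{s\in I^\circ\}$.
\begin{enumerate}
\item The forward orbit of $z\in R^\circ$ returns to $R^\circ$ if and only if $s\in f_j^{-1}(I^\circ)$ for some $j$, and then the first return is $F(z)$.
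\item The separatrices do not meet $R^\circ$. Any other nonsingular orbit is bounded if and only if it meets $R^\circ$ infinitely often in the past.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the points $F^2(z)$ with $z\in R$, $h\neq0$ and $h'\le-h_*$, together with the second returns of the separatrices, which are their limits as $h\to0$. They form a compact set of escaping points. Its forward orbit converges uniformly to the sinks, so it meets $R$ in a compact set $R_{\rm esc}$ of escaping points. On this set $s\notin[s_-,s_+]$. Choose $I^\circ$ so that $R^\circ\cap R_{\rm esc}=\emptyset$.

The contractions $f_j^{-1}$ map $I^\circ$ into its interior. So an orbit that leaves $R^\circ$ does not re-enter it while it remains in the strips $V_{ij}$. When it leaves the strips, either $h=0$ and it converges to the origin, or $h'>h_*$ and it never returns to $R$, or $h'<-h_*$ and it meets $R$ only in $R_{\rm esc}$. This proves (1), and the assertion on the separatrices.

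For a bounded orbit, Proposition~\ref{pro:past} shows that the coordinate $s$ of $z_k$ approaches $[s_-,s_+]$ as $k\to-\infty$. An unbounded orbit comes from infinity, so it meets $R$ only finitely often in the past.
\end{proof}

\section{The modular surface and its geodesic flow}\label{sec:mod}

Fix $l>0$. We have $\M_l=\mathbb H^2/\Gamma$, where $\Gamma\cong\PSL_2(\mathbb Z)$ is generated by a rotation $\mathsf a$ of order two and a rotation $\mathsf b$ of order three. The manifold $T^1\M_l=\Gamma\backslash\PSL_2(\R)$ is homeomorphic to the trefoil complement \cite{Gh}.

Work in the upper half plane. Let $l_0$ be the geodesic through the centre of $\mathsf a$, perpendicular to the segment joining the two centres. The geodesics $l_0$, $\mathsf bl_0$ and $\mathsf b^{-1}l_0$ have disjoint closures. They bound a region $\Delta$ whose translates tile $\mathbb H^2$. The closed arcs at infinity of $\Delta$ lie in the domain of discontinuity $\Omega\subset\partial\mathbb H^2$, and $\Omega/\Gamma$ is one circle. We take $l_0$ to be the imaginary axis, with $\Delta$ on its right.

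The vectors based on $l_0$ and pointing to the right form a section embedded in $T^1\M_l$. We parametrize it by the forward and backward endpoints $(s,r)$ of their geodesics, so that $r<0<s$. The two elements $\mathsf b^{\pm1}\mathsf a$ map $[0,\infty]$ onto disjoint intervals in $(0,\infty)$. Call them $M_-$ and $M_+$, in the order of these intervals. Their inverses map $[-\infty,0]$ onto disjoint intervals in $(-\infty,0)$.

If $s\in M_j(0,\infty)$, the geodesic leaves $\Delta$ through $M_jl_0$, and the first return is $(M_j^{-1}s,M_j^{-1}r)$. Otherwise the geodesic never returns to the section. For $N$ large put
\[
I=[1/N,N],\qquad J=[-N,-1/N],\qquad I_j=M_jI,\qquad J_j=M_j^{-1}J,
\]
and reverse the order of $J$ if necessary, so that $J_-<J_+$. The maps $M_j|_I$ and $M_j^{-1}|_J$ are increasing, and they are contractions in logarithmic coordinates. So the return map is a fake horseshoe $F'$. We apply Proposition~\ref{pro:conj} and Lemma~\ref{lem:trim} to it, and put $R'^\circ=\phi(R^\circ)$.

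\begin{lemma}\label{lem:geo}
Lemma~\ref{lem:trim}(1) holds for the geodesic flow, with $R'^\circ$ and $F'$. The orbits that do not meet $R'^\circ$ infinitely often in the past fill an open set $\mathcal W'\cong\mathbb A\times\R$, where $\mathbb A$ is an open annulus and the orbits are the lines $\{*\}\times\R$.
\end{lemma}

\begin{proof}
The first claim follows from $M_jI^\circ\subset I^\circ$ and $M_j^{-1}J=J_j$.

If the backward endpoint of a geodesic is not in $\Omega$, then the backward ray crosses infinitely many translates of $l_0$. All the crossings have $r\in J_-\cup J_+$, and those far enough in the past have $s\in I^\circ$. If the backward endpoint is in $\Omega$, the backward ray leaves every compact subset of $\M_l$. So the orbit space of $\mathcal W'$ is
\[
\mathbb A=\{(s,r):r\in\Omega,\ s\ne r\}/\Gamma.
\]
The action is free and properly discontinuous, and $\mathbb A$ is an orientable bundle of open intervals over the circle $\Omega/\Gamma$. Finally, $\mathcal W'\to\mathbb A$ is a principal $\R$-bundle, hence trivial.
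\end{proof}

\subsection{Removing the heteroclinic trefoil}

We now extend $\phi$ to the whole of the two manifolds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Slow down both flows in thin flow boxes just after the strips, so that all return times on the strips equal one and the same constant. Denote the resulting flows by $\varphi_t$ (Lorenz) and $\varphi'_t$ (geodesic). By Lemmas~\ref{lem:trim} and \ref{lem:geo}, the formula
\begin{equation}\label{eq:H}
\mathcal H(\varphi_tz)=\varphi'_t(\phi(z)),\qquad z\in R^\circ,\ t\in\R,
\end{equation}
defines a bijection between the saturations of $R^\circ$ and $R'^\circ$. From now on $V_{ij}$ and $H_{ij}$ denote the strips of $R^\circ$.

\smallskip\noindent\underline{The entering orbits.}
Let $E$ be the closure of $R^\circ\setminus\bigcup H_{ij}$. It consists of three horizontal bands in each rectangle. An orbit meets $E$ exactly when it meets $R^\circ$, but only finitely often in the past. By Lemma~\ref{lem:trim} these orbits come from infinity. So $E$ projects along the orbits onto a compact subset $P$ of the sphere $\mathcal E$. Likewise $\phi(E)$ projects onto a compact set $P'\subset\mathbb A$.

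Both projections make the same identifications: the top edge of each $H_{ij}$ is glued to the top edge of $V_{ij}$, and similarly for the bottom edges. Hence $\phi$ induces a homeomorphism $\bar\phi:P\to P'$, and $P$ is a compact surface with boundary, made of six bands glued along eight pairs of disjoint segments.

This surface is connected. Both bottom bands are glued to the bottom band of $R_-$, and both top bands to the top band of $R_+$. Both middle bands are glued to the top band of $R_-$ and to the bottom band of $R_+$.

The bottom band of $R_-$ is glued to itself. Its left edge, together with the part of its bottom edge to the left of $V_{--}$, closes up to a boundary circle $\partial_-$ of $P$. On this circle $s<s_-$, so its orbits converge to $p^-$. Symmetrically, the top band of $R_+$ gives a boundary circle $\partial_+$ in the basin of $p^+$. The loop $\bar\phi(\partial_j)$ lifts to a path from a pair $(s,r)$ to its image under $M_j^{\pm1}$. It is therefore essential in $\mathbb A$.

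\smallskip\noindent\underline{The knot.}
Add its two ends to $\mathbb A$, obtaining a sphere. By the Schoenflies theorem, the complement of $P$ in $\mathcal E$ is a union of discs, one for each boundary circle, and the same holds for $P'$ in this sphere. Since $\bar\phi(\partial_\pm)$ are essential, the two discs that they bound contain one end each.

In the disc bounded by $\partial_j$ choose a point $e_j$, so close to $\partial_j$ that its orbit $c_j$ converges to $p^j$. Extend $\bar\phi$ over all the discs to a homeomorphism of spheres, which takes $e_\pm$ to the two ends. Define $K$ using these orbits $c_\pm$.

Then $K\cup\{\infty\}$ is a simple closed curve, smooth away from $p^\pm$ and $\infty$. Near each of these three points the flow identifies a ball with the cone over a transverse sphere, and the curve with two radii. So the curve is locally flat, hence tame.

\smallskip\noindent\underline{The equivalence.}
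The unbounded orbits other than $c_\pm$ fill an open set $\mathcal W\cong(\mathcal E\setminus\{e_\pm\})\times\R$. On $P\times\R$ the map \eqref{eq:H} has the form
\[
(q,t)\mapsto(\bar\phi(q),\,t+\vartheta(q))\in\mathbb A\times\R.
\]
The function $\vartheta$ is continuous, because it is continuous on the compact set $E$, of which $P$ is a quotient. Extend $\vartheta$ continuously to $\mathcal E$. The same formula then defines a homeomorphism $\mathcal W\to\mathcal W'$, which agrees with \eqref{eq:H} wherever both are defined.

By Lemmas~\ref{lem:trim} and \ref{lem:geo}, the remaining orbits in $\R^3\setminus K$ and in $T^1\M_l$ are exactly those which meet $R^\circ$, respectively $R'^\circ$, infinitely often in the past. They correspond bijectively under \eqref{eq:H}. Each of them passes through some $V_{ij}\cap H_{ki}$, and so through the interior of $R^\circ$. On the saturation of this interior, which is open, \eqref{eq:H} is continuous.

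We have obtained a continuous bijection $\mathcal H:\R^3\setminus K\to T^1\M_l$ with $\mathcal H\circ\varphi_t=\varphi'_t\circ\mathcal H$. By invariance of domain it is a homeomorphism, which proves (3). The tame knot $K\cup\{\infty\}$ has the same complement as a trefoil, so it is a trefoil by the Gordon--Luecke theorem \cite{GL}. This proves (2).

A geodesic with an endpoint in $\Omega$ is wandering. The other geodesics form the suspension of the maximal invariant set of $F'$, which is a full two-shift. The corresponding set for the Lorenz flow is hyperbolic by Proposition~\ref{pro:conj}. The nonsingular points of $K$ lie in the basins of the sinks, so they are wandering. This proves (1).
\end{proof}

It remains to show that neither the funnel nor the stability of the wing centres can simply be dropped.

\begin{proof}[Proof of Proposition \ref{pro:no}]
The geodesic flow on $\M_0$ preserves a finite measure of full support, so it has no wandering points. All points outside $\mathcal E$ are wandering for the Lorenz flow. This excludes $l=0$.

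For $l>0$, an open set of geodesics leaves every compact set in forward time. Under an equivalence, an open set of Lorenz orbits would have their $\omega$-limit sets in $K$. An $\omega$-limit set is connected and chain recurrent in itself, and $K$ contains no cycle, so each of these sets is a singular point. If all three singular points are hyperbolic saddles, their stable manifolds have measure zero, a contradiction.
\end{proof}

\end{document}
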